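\documentclass[10pt,english]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{txfonts}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cws}{\stackrel{*}{\to}}
\def\Rd{{\mathbb R}^d}
\def\Rp{{\mathbb R}^p}
\def\MA{{\mathcal M}(A)}
\def\MAp{{\mathcal M}_1(A)}
\def\Hd{{\mathcal H}^d}
\def\Hdr{{\mathcal H}^d_A}
\def\Lp{{\mathcal L}^p}
\def\Nc{{\mathcal N}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Riesz $s$-equilibrium measures on rectifiable and fractal sets at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

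\begin{abstract}
Let $A\subset\Rp$ be compact with $0<\Hd(A)<\infty$, and let $\mu^s$ be its Riesz $s$-equilibrium measure. We prove that $\mu^s$ tends weak-star to normalized Hausdorff measure as $s\uparrow d$ whenever $A$ is a Lipschitz image of a bounded subset of $\Rd$, which settles a question left open by Calef and Hardin. For $(\Hd,d)$-rectifiable sets this can fail, and we give a necessary and sufficient condition for it to hold on every compact subset of positive measure. The criterion also applies to fractals, where it proves a conjecture of Fan and Laugesen on the decay of Riesz capacity. The same estimates give the asymptotics of minimal discrete $d$-energy without the $C^1$ hypothesis of Hardin and Saff.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\Rp$ be compact and let $0<d\le p$. We write $\MA$ for the finite positive Borel measures on $A$, $\MAp$ for those of total mass $\|\mu\|=1$, $\mu_E$ for the restriction of $\mu$ to $E$, and $\cws$ for weak-star convergence. For $s\in(0,d)$ the Riesz potential, energy and capacity are
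$$
U_s^\mu(x):=\int\frac{d\mu(y)}{|x-y|^s},\qquad I_s(\mu):=\int U_s^\mu\,d\mu,\qquad C_s(A):=\Big(\min_{\mu\in\MAp}I_s(\mu)\Big)^{-1}.
$$
When $C_s(A)>0$ the minimizer is unique (cf.~\cite{Landkof}). It is the {\em equilibrium measure} $\mu^s=\mu^{s,A}$. For integer $d$ we normalize the Hausdorff measure $\Hd$ to agree with Lebesgue measure on $\Rd$, and $\beta_d$ is the volume of the unit ball of $\Rd$. If $0<\Hd(A)<\infty$, we put $\lambda^d:=\Hdr/\Hd(A)$.

Calef and Hardin \cite{CH} proved that $\mu^s\cws\lambda^d$ as $s\uparrow d$ when $A$ is strongly $(\Hd,d)$-rectifiable. They observed that this ought to be true for every $d$-rectifiable set, and left that case open. Calef \cite{Calef} obtained the same limit for self-similar sets whose first-level pieces are disjoint. More recently, Clark and Laugesen \cite{CL} for $p=d$, and Fan and Laugesen \cite{FL} for strongly rectifiable sets, showed that
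\begin{equation}\label{eq:FL}
\lim_{s\uparrow d}\frac{C_s(A)}{d-s}=\frac{\Hd(A)}{d\beta_d}.
\end{equation}
For the self-similar sets of \cite{Calef}, Fan and Laugesen proved one half of an analogous formula and conjectured the other \cite[Conjecture 1.8]{FL}.

There is a parallel gap in the discrete theory. Let $\omega_N^s\subset A$ be an $N$-point configuration minimizing
$$
E_s(\{x_1,\dots,x_N\}):=\sum_{i\ne j}|x_i-x_j|^{-s},
$$
and let $\mu^{s,N}$ be its normalized counting measure. For $s>d$, Borodachov, Hardin and Saff \cite{BHS1} proved that $\mu^{s,N}\cws\lambda^d$ on every compact $d$-rectifiable set of positive measure. For $s=d$, Hardin and Saff \cite{HS} proved that
\begin{equation}\label{eq:HS}
\lim_{N\to\infty}\frac{E_d(\omega_N^d)}{N^2\log N}=\frac{\beta_d}{\Hd(A)}\qquad\text{and}\qquad\mu^{d,N}\cws\lambda^d
\end{equation}
when $A$ lies in a $d$-dimensional $C^1$ manifold. This is also known for rectifiable arcs \cite{MMRS} and for certain finite unions of almost flat pieces (see \cite{BB,BHSbook}). The conjecture that $d$-rectifiability suffices is recorded in \cite{CH}.

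In this paper we settle these three questions, and we determine how far the theorem of Calef and Hardin extends. We first recall the classes of sets involved.

For an integer $d$, a set is {\em $d$-rectifiable} if it is a Lipschitz image of a bounded subset of $\Rd$. It is {\em $(\Hd,d)$-rectifiable} if it has finite $\Hd$-measure and is covered, up to a null set, by countably many $d$-rectifiable sets \cite[\S 3.2.14]{Federer}. {\em Strong} rectifiability asks that, for every $\varepsilon>0$, the set be covered up to a set of dimension less than $d$ by finitely many essentially disjoint $(1+\varepsilon)$-bi-Lipschitz images of compact subsets of $\Rd$. This excludes some Lipschitz graphs, for instance that of a nowhere monotone Lipschitz function on $[0,1]$ with $|f'|=1$ a.e. Indeed, one of the pieces would have to contain an arc, and every arc of this graph has a subarc that is $\sqrt2$ times as long as its chord.

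Let $B(x,r)$ be the closed ball, let $E(r):=\{x\in\Rp:\dist(x,E)<r\}$, and let $\Nc(E,r)$ be the least number of Borel sets of diameter at most $r$ that cover $E$. For integer $d$, the upper and lower {\em Minkowski contents} $\overline M{}^d(E)$ and $\underline M^d(E)$ are the upper and lower limits of $\Lp(E(r))/(\beta_{p-d}r^{p-d})$ as $r\downarrow0$, where $\Lp$ is Lebesgue measure and $\beta_0=1$. Both equal $\Hd(E)$ when $E$ is compact and $d$-rectifiable \cite[\S 3.2.39]{Federer}. For any real $d$, the {\em order-two density} of a finite measure $\nu$, introduced by Bedford and Fisher \cite{BF}, is
$$
D^2_\nu(x):=\lim_{h\downarrow0}\frac1{\log(1/h)}\int_h^1\frac{\nu(B(x,r))}{r^d}\,\frac{dr}{r},
$$
when the limit exists.

\begin{definition}
A non-zero measure $\tau\in\MA$ is {\em $d$-normalized} if $D^2_\tau=1/d$ holds $\tau$-a.e. For such a measure and for $\mu\in\MA$ we put
$$
Q(\mu):=\int\Big(\frac{d\mu}{d\tau}\Big)^2d\tau\quad\text{if }\mu\ll\tau,\qquad Q(\mu):=\infty\quad\text{otherwise.}
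$$
\end{definition}

If $A$ is $(\Hd,d)$-rectifiable and $\Hd(A)>0$, then $\Hdr(B(x,r))/r^d\to\beta_d$ almost everywhere \cite[\S 3.2.19]{Federer}. Hence $\tau=\Hdr/(d\beta_d)$ is $d$-normalized, and $Q$ is given by the same formula as the normalized $d$-energy of \cite{CH}.

The next definition says that removing a very thin neighborhood of most of $A$ leaves only a small set.

\begin{definition}\label{df:tight}
Let $\tau$ be a $d$-normalized measure on $A$, and let $K$ range over the compact subsets of $A$. We call $A$ {\em capacity tight} if, for each $t\in(0,1)$,
$$
\limsup_{s\uparrow d}\frac{C_s\big(A\setminus K(t^{1/(d-s)})\big)}{d-s}\longrightarrow0\qquad\text{as }\tau(A\setminus K)\to0.
$$
We call $A$ {\em covering tight} if
$$
\limsup_{r\downarrow0}\ r^d\Nc(A\setminus K(r),r)\longrightarrow0\qquad\text{as }\tau(A\setminus K)\to0.
$$
\end{definition}

\subsection{Main Results}

The first theorem is the necessary and sufficient condition. It applies in particular to every compact $(\Hd,d)$-rectifiable set of positive measure. In that case $\tau/\tau(A)=\lambda^d$, and its second statement is \eqref{eq:FL}.

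\begin{theorem}\label{th:Char}
Let $A\subset\Rp$ be compact and let $\tau$ be a $d$-normalized measure on $A$. Then $\liminf_{s\uparrow d}C_s(A)/(d-s)\ge\tau(A)$, and the following are equivalent.
\begin{itemize}
\item[1.] $A$ is capacity tight.
\item[2.] $C_s(A)/(d-s)\to\tau(A)$ as $s\uparrow d$.
\item[3.] $\mu^{s,F}\cws\tau_F/\tau(F)$ as $s\uparrow d$, for every compact $F\subset A$ with $\tau(F)>0$.
\item[4.] $(d-s)I_s$ $\Gamma$-converges to $Q$ on $\MA$. That is, if $s_n\uparrow d$ and $\mu\in\MA$, then $\liminf_n(d-s_n)I_{s_n}(\mu_n)\ge Q(\mu)$ for every sequence $\mu_n\cws\mu$ in $\MA$, and $(d-s_n)I_{s_n}(\mu_n)\to Q(\mu)$ for some such sequence.
\end{itemize}
All four statements hold if $A$ is covering tight.
\end{theorem}

Thus the capacity tight sets form the largest class of $(\Hd,d)$-rectifiable sets on which the conclusion of Calef and Hardin holds and is inherited by compact subsets of positive measure. The second theorem verifies the condition under geometric hypotheses.

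\begin{theorem}\label{th:Geom}
Let $A\subset\Rp$ be compact with $0<\Hd(A)<\infty$, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] $A$ is $d$-rectifiable or, more generally, $A$ is $(\Hd,d)$-rectifiable and $\overline M{}^d(A)\le\Hd(A)$.
\item[(b)] There is a $c>0$ such that $\Hdr(B(x,r))\ge cr^d$ for all $x\in A$ and $r\in(0,1]$, and the order-two density of $\Hdr$ exists $\Hdr$-a.e.
\end{itemize}
Let $D$ be the order-two density of $\Hdr$, and let $\tau$ be the measure with density $1/(d\cdot D)$ with respect to $\Hdr$. Then $\tau$ is $d$-normalized, $A$ is covering tight, and
\begin{equation}\label{eq:main}
\mu^s\cws\frac{\tau}{\tau(A)}\qquad\text{and}\qquad\frac{C_s(A)}{d-s}\to\tau(A)\qquad\text{as }s\uparrow d.
\end{equation}
In case (a), $\mu^s\cws\lambda^d$ and \eqref{eq:FL} holds. The limits \eqref{eq:main} also hold for every compact set that is the union of $A$ and a set of Hausdorff dimension less than $d$.
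\end{theorem}

By the last sentence, the theorem includes the strongly rectifiable sets of \cite{CH,FL}. Next let $A$ be a self-similar set of dimension $d>0$ satisfying the open set condition. Then $\Hdr(B(x,r))$ is comparable to $r^d$ for $x\in A$ and $r\le1$ \cite[\S 5.3]{Hutchinson}, and the order-two density of $\Hdr$ exists and equals a constant $D(A)$ almost everywhere \cite{Graf,Zahle}. Case (b) therefore gives the following, which contains the convergence theorem of Calef and the conjecture of Fan and Laugesen.

\begin{corollary}
If $A$ is a self-similar set of dimension $d>0$ satisfying the open set condition, then $\mu^s\cws\lambda^d$ and $C_s(A)/(d-s)\to\Hd(A)/(d\cdot D(A))$ as $s\uparrow d$.
\end{corollary}

The third theorem shows that $(\Hd,d)$-rectifiability alone is not enough. Taking $S$ to be a cube, any probability measure on $S$ can be the limit of $\mu^s$, and all of them can be cluster points at once.

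\begin{theorem}\label{th:Example}
Let $1\le d<p$ be integers, let $S\subset\Rp$ be compact and $d$-rectifiable, and let $Z$ be a non-empty, weak-star closed, connected subset of ${\mathcal M}_1(S)$. There is a compact $(\Hd,d)$-rectifiable set $A$, the union of $S$ and countably many flat $d$-cubes of positive and arbitrarily small total measure, such that the set of weak-star cluster points of $\mu^{s,A}$ as $s\uparrow d$ is exactly $Z$.
\end{theorem}

The last theorem concerns the discrete problem, and allows $s$ and $N$ to vary together. Put
$$
L(s,h):=\int_h^1r^{d-s-1}\,dr,\qquad\text{so that}\qquad L(s,0)=\frac1{d-s},\qquad L(d,h)=\log\frac1h.
$$

\begin{theorem}\label{th:Discrete}
Let $A$ be covering tight with respect to a $d$-normalized measure $\tau$. If $N_n\to\infty$, $s_n\le d$ and $s_n\to d$, then
$$
\frac{E_{s_n}(\omega_{N_n}^{s_n})}{N_n^2\,L(s_n,N_n^{-1/d})}\to\frac1{\tau(A)}\qquad\text{and}\qquad\mu^{s_n,N_n}\cws\frac\tau{\tau(A)}.
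$$
In particular, \eqref{eq:HS} holds for every compact $d$-rectifiable set with $\Hd(A)>0$.
\end{theorem}

As in \cite{CH}, we identify cluster points of $\mu^s$ as minimizers of a limiting energy. The lower bound for the energy is obtained differently, with no flattening of $A$. We pair an arbitrary measure with a test measure whose potential is almost known on a very thin neighborhood of a large compact set. Fan and Laugesen \cite{FL} used the order-two density and a trial measure for the opposite bound. The comparison of $A(r)$ with $K(r)$ in the proof of Theorem~\ref{th:Geom} comes from the regularity lemma of \cite{BHS1}, and the regularized kernel below is the device used by Kuijlaars and Saff \cite{KS} on the sphere. For $s>d$, there are $\Gamma$-convergence results for discrete energies in \cite{HSV}, and discrete counterexamples on $(\Hd,d)$-rectifiable sets in \cite{BHS2}.

Section~\ref{sec:Gamma} contains the upper and lower bounds for the energy. Theorems~\ref{th:Char} and~\ref{th:Geom} are proved in Section~\ref{sec:Conv}, Theorem~\ref{th:Example} in Section~\ref{sec:Example}, and Theorem~\ref{th:Discrete} in Section~\ref{sec:Discrete}.

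\section{The $\Gamma$-Limit of $(d-s)I_s$}\label{sec:Gamma}

Throughout this section $\tau$ is a $d$-normalized measure on $A$. For a compact set $F$ put $c_s(F):=C_s(F)/(d-s)$, with $c_s(\emptyset)=0$. By homogeneity of the energy,
\begin{equation}\label{eq:cap}
c_s(F)=\max_{\mu\in{\mathcal M}(F)}\big(2\|\mu\|-(d-s)I_s(\mu)\big),\qquad\text{and}\qquad\mu(F)^2\le C_s(F)I_s(\mu_F)\quad\text{if }I_s(\mu)<\infty.
\end{equation}

We treat the continuous and discrete problems together. Consider pairs $(s,\rho)\in[d/2,d]\times[0,1)$ other than $(d,0)$. A sequence of pairs $(s_n,\rho_n)$ is {\em admissible} if $L_n:=L(s_n,\rho_n)\to\infty$, or equivalently if $s_n\to d$ and $\rho_n\to0$. For such a sequence put
$$
U_n^\mu(x):=\frac1{L_n}\int\frac{d\mu(z)}{(|x-z|^2+\rho_n^2)^{s_n/2}},\qquad J_n(\mu,\nu):=\int U_n^\mu\,d\nu,\qquad J_n(\mu):=J_n(\mu,\mu).
$$
If $\rho_n=0$, then $J_n(\mu)=(d-s_n)I_{s_n}(\mu)$. Gaussians are positive definite, and
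$$
\Gamma(s/2)\,(|x|^2+\rho^2)^{-s/2}=\int_0^\infty u^{s/2-1}e^{-u\rho^2}e^{-u|x|^2}\,du.
$$
Hence
\begin{equation}\label{eq:pd}
2J_n(\mu,\nu)\le J_n(\mu)+J_n(\nu)\qquad\text{for all }\mu,\nu\in\MA.
\end{equation}
We shall also use the elementary relations
\begin{equation}\label{eq:layer}
\max\{|x|,h\}^{-s}=s\int_h^\infty\chi_{\{|x|\le r\}}\frac{dr}{r^{s+1}},\qquad 2^{-s/2}\le\frac{(|x|^2+h^2)^{-s/2}}{\max\{|x|,h\}^{-s}}\le1.
\end{equation}

\begin{lemma}\label{lem:diff}
Let $\nu\in\MA$ have finite order-two density $\nu$-a.e., and let $f\in L^1(\nu)$ be non-negative. Then $D^2_{f\nu}=fD^2_\nu$ holds $\nu$-a.e. In particular, $\tau_E$ is $d$-normalized whenever $\tau(E)>0$.
\end{lemma}

\begin{proof}
For $\nu$-a.e.\ $x$ we have $(f\nu)(B(x,r))/\nu(B(x,r))\to f(x)$ as $r\downarrow0$ \cite[Corollary 2.14]{Mattila}. Radii bounded away from $0$ do not affect the order-two density, and the claim follows.
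\end{proof}

For a bounded Borel function $\phi\ge0$ on $A$ put
$$
W_\phi(y,s,h):=\int\frac{\phi(z)\,d\tau(z)}{\max\{|y-z|,h\}^s}.
$$
We call a compact set $K\subset A$ {\em uniform for $\phi$} if, for every admissible sequence,
\begin{equation}\label{eq:uniform}
\sup_{y\in K}\ \sup_{\rho_n\le h\le1}\big|W_\phi(y,s_n,h)-\phi(y)L(s_n,h)\big|=o(L_n).
\end{equation}
Compact subsets of such a set are also uniform for $\phi$. The next lemma is a truncated and uniform version of the relation between order-two densities and Riesz potentials due to Z\"ahle and Hinz (see \cite[Proposition 2.2]{Calef}).

\begin{lemma}\label{lem:uniform}
For every bounded Borel function $\phi\ge0$ and every $\delta>0$, there is a set $K$ that is uniform for $\phi$ and satisfies $\tau(A\setminus K)<\delta$.
\end{lemma}

\begin{proof}
Let $G(y,u):=d\int_u^1(\phi\tau)(B(y,r))\,r^{-d-1}\,dr$. By Lemma~\ref{lem:diff}, $G(y,u)/\log(1/u)\to\phi(y)$ as $u\downarrow0$ for $\tau$-a.e.\ $y$. By Egorov's theorem the convergence is uniform on a compact set $K$ with $\tau(A\setminus K)<\delta$. Since $G(y,u)\le\|\phi\tau\|u^{-d}$, for each $\eta>0$ there is a constant $C_\eta$ such that
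\begin{equation}\label{eq:G}
|G(y,u)-\phi(y)\log(1/u)|\le\eta\log(1/u)+C_\eta\qquad\text{for }y\in K,\ 0<u\le1.
\end{equation}
Given $(s,h)\ne(d,0)$, let $m$ be the probability measure on $[h,1]$ with $m([h,r])=r^{d-s}$. Tonelli's theorem gives
$$
\int\log\frac1u\,dm(u)=L(s,h),\qquad\int G(y,u)\,dm(u)=d\int_h^1(\phi\tau)(B(y,r))\frac{dr}{r^{s+1}}.
$$
By \eqref{eq:layer}, $W_\phi(y,s,h)$ differs from $\frac sd\int G(y,u)\,dm(u)$ by at most $\|\phi\tau\|$. Also $(1-\frac sd)L(s,h)\le1/d$. Integrating \eqref{eq:G} against $m$, we obtain for $y\in K$
$$
|W_\phi(y,s,h)-\phi(y)L(s,h)|\le\eta L(s,h)+C_\eta+\|\phi\|_\infty/d+\|\phi\tau\|.
$$
Since $L(s_n,h)\le L_n$ for $h\ge\rho_n$ and $\eta$ is arbitrary, \eqref{eq:uniform} follows.
\end{proof}

Suppose $K$ is uniform for $\phi$. Taking $h=\rho_n$ in \eqref{eq:uniform} and using \eqref{eq:layer} gives
\begin{equation}\label{eq:test}
\limsup_{n\to\infty}J_n(\phi\tau_K)\le\int_K\phi^2\,d\tau.
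\end{equation}

\begin{lemma}\label{lem:recovery}
For every admissible sequence and every $\mu\in\MA$, there are measures $\mu_n\le\mu$ with $\|\mu-\mu_n\|\to0$ and $\limsup_nJ_n(\mu_n)\le Q(\mu)$. Consequently
\begin{equation}\label{eq:caplower}
\liminf_{s\uparrow d}c_s(F)\ge\tau(F)\qquad\text{for every compact }F\subset A.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mu=f\tau$ with $f\in L^2(\tau)$. Let $\phi_j:=\min\{f,j\}$, and let $K_j$ be uniform for $\phi_j$ with $\tau(A\setminus K_j)<j^{-2}$. The measures $\nu_j:=\phi_j\tau_{K_j}$ satisfy $\nu_j\le\mu$ and $\|\mu-\nu_j\|\to0$. By \eqref{eq:test}, $\limsup_nJ_n(\nu_j)\le Q(\mu)$ for each $j$. Take $\mu_n:=\nu_{j(n)}$, where $j(n)\to\infty$ slowly enough. For \eqref{eq:caplower}, apply this with $\mu=\tau_F$ and $\rho_n=0$, and insert $\mu_n$ in the first formula of \eqref{eq:cap}.
\end{proof}

We turn to the lower bound. Given an admissible sequence and $\eta\in(0,1)$, define $h_n\in(\rho_n,1)$ by
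\begin{equation}\label{eq:hn}
L(s_n,h_n)=(1-\eta)L_n.
\end{equation}
Then $h_n\to0$, because $L(s_n,h_n)\le\log(1/h_n)$. If $\rho_n=0$, then $h_n=\eta^{1/(d-s_n)}$. The following estimate requires no tightness.

\begin{lemma}\label{lem:key}
Let $\phi\ge0$ be continuous on $A$ and let $\delta>0$. There is a compact $K\subset A$ with $\tau(A\setminus K)<\delta$ such that, for every admissible sequence, every $\eta\in(0,1)$ and all $\mu_n\in\MA$ with bounded masses,
$$
J_n(\mu_n)\ge2\,\frac{1-\eta}{(1+\eta)^d}\int_{K(h_n)}\phi\,d\mu_n-\int\phi^2\,d\tau-o(1).
$$
\end{lemma}

\begin{proof}
Let $K_1$ be uniform for $\phi$, and let $K_2$ be uniform for $\phi_1:=\phi\chi_{K_1}$, each omitting $\tau$-measure less than $\delta/2$. Put $K:=K_1\cap K_2$, $\sigma:=\phi_1\tau$ and $R_n:=2h_n/\eta$. For large $n$ we have $\rho_n\le R_n\le1$ and $0\le L(s_n,h_n)-L(s_n,R_n)\le\log(2/\eta)$. Therefore $L(s_n,R_n)/L_n\to1-\eta$.

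Let $x\in A\cap K(h_n)$, and choose $y\in K$ with $|x-y|<h_n$. For every $z$,
$$
(|x-z|^2+\rho_n^2)^{1/2}\le|y-z|+2h_n\le(1+\eta)\max\{|y-z|,R_n\}.
$$
By \eqref{eq:uniform} for $\phi_1$ and the uniform continuity of $\phi$,
$$
U_n^\sigma(x)\ge\frac{W_{\phi_1}(y,s_n,R_n)}{(1+\eta)^dL_n}\ge\frac{1-\eta}{(1+\eta)^d}\,\phi(x)-o(1),
$$
uniformly in such $x$. Now \eqref{eq:pd} gives $J_n(\mu_n)\ge2\int_{K(h_n)}U_n^\sigma\,d\mu_n-J_n(\sigma)$, and \eqref{eq:test} bounds the last term.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $h_n$ be given by \eqref{eq:hn}, and let $F\subset A$ be a compact set with $\Nc(F,r)\le\kappa r^{-d}$ for $0<r\le h_n$. Then every $\mu\in\MA$ satisfies
$$
\mu(F)^2\le\frac{2^{d/2+1}\kappa}{d\eta}\,J_n(\mu).
$$
\end{lemma}

\begin{proof}
Let $r\le h_n$ and partition $F$ into at most $\kappa r^{-d}$ Borel sets of diameter at most $r$. By the Cauchy-Schwarz inequality, $(\mu\times\mu)\{|x-y|\le r\}\ge\mu(F)^2r^d/\kappa$. Hence, by \eqref{eq:layer},
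$$
L_nJ_n(\mu)\ge2^{-d/2}s_n\frac{\mu(F)^2}{\kappa}\int_{\rho_n}^{h_n}r^{d-s_n-1}\,dr=2^{-d/2}s_n\frac{\mu(F)^2}\kappa\,\eta L_n.
$$
Since $s_n\ge d/2$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:liminf}
Let $(s_n,\rho_n)$ be admissible. Suppose either that $A$ is covering tight, or that $A$ is capacity tight and $\rho_n=0$ for all $n$. If $\mu_n\cws\mu$ in $\MA$, then $\liminf_nJ_n(\mu_n)\ge Q(\mu)$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $J_n(\mu_n)$ converges and is bounded by some $\Lambda<\infty$. Fix a continuous $\phi\ge0$, $\eta\in(0,1)$ and $\kappa>0$. Choose $\delta$ so that the relevant upper limit in Definition~\ref{df:tight}, with $t=\eta$, is less than $\kappa$ whenever $\tau(A\setminus K)<\delta$. Let $K$ be given by Lemma~\ref{lem:key}, and put $F_n:=A\setminus K(h_n)$.

In the capacity tight case, \eqref{eq:cap} gives $\mu_n(F_n)^2\le c_{s_n}(F_n)J_n(\mu_n)\le\kappa\Lambda$ for large $n$. In the covering tight case, $F_n\subset A\setminus K(r)$ for $r\le h_n$, so Lemma~\ref{lem:cover} applies to $F_n$ for large $n$. In both cases $\limsup_n\mu_n(F_n)\le C\sqrt\kappa$, where $C$ depends only on $d$, $\eta$ and $\Lambda$. By Lemma~\ref{lem:key},
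$$
\lim_{n\to\infty}J_n(\mu_n)\ge2\,\frac{1-\eta}{(1+\eta)^d}\Big(\int\phi\,d\mu-C\sqrt\kappa\,\|\phi\|_\infty\Big)-\int\phi^2\,d\tau.
$$
Letting $\kappa\downarrow0$ and then $\eta\downarrow0$ gives
$$
\lim_{n\to\infty}J_n(\mu_n)\ge2\int\phi\,d\mu-\int\phi^2\,d\tau.
$$
By approximation in $L^2(\mu+\tau)$, this holds for every bounded Borel $\phi\ge0$. Large multiples of the indicator of a $\tau$-null set show that $\mu\ll\tau$. Taking $\phi=\min\{d\mu/d\tau,j\}$ and letting $j\to\infty$ completes the proof.
\end{proof}

\section{The Weak-Star Convergence of $\mu^s$}\label{sec:Conv}

Let $E\subset F$ be compact sets with $C_s(F)>0$, and write $\mu=\mu^{s,F}$. Since $U_s^\mu=1/C_s(F)$ holds $\mu$-a.e.\ (cf.~\cite{Landkof}), we have $I_s(\mu_E)\le\mu(E)/C_s(F)$. Together with \eqref{eq:cap} this gives
\begin{equation}\label{eq:local}
\mu^{s,F}(E)\le\frac{C_s(E)}{C_s(F)}.
\end{equation}
In the next three lemmas $\tau$ is again a $d$-normalized measure on $A$.

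\begin{lemma}\label{lem:minimizers}
Suppose that the conclusion of Proposition~\ref{prop:liminf} holds for an admissible sequence and all its subsequences. Let $F\subset A$ be compact with $\tau(F)>0$, and let $\mu_n\in{\mathcal M}_1(F)$ satisfy $\limsup_nJ_n(\mu_n)\le1/\tau(F)$. Then $J_n(\mu_n)\to1/\tau(F)$ and $\mu_n\cws\tau_F/\tau(F)$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, every $\psi\in{\mathcal M}_1(F)$ has $Q(\psi)\ge1/\tau(F)$, with equality only for $\psi=\tau_F/\tau(F)$. Along any subsequence with $\mu_n\cws\psi$ we have
$$
1/\tau(F)\le Q(\psi)\le\liminf J_n(\mu_n)\le\limsup J_n(\mu_n)\le1/\tau(F).
$$
Both claims follow from the compactness of ${\mathcal M}_1(F)$.
\end{proof}

The following two lemmas are used to prove that tightness is necessary.

\begin{lemma}\label{lem:good}
Let $E\subset A$ be compact and let $0<\delta<\tau(E)$. There is a compact $K\subset E$ with $\tau(E\setminus K)<\delta$ and $\limsup_{s\uparrow d}c_s(K)\le\tau(E)$.
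\end{lemma}

\begin{proof}
Let $K$ be given by Lemma~\ref{lem:key}, applied to $E$, $\tau_E$ and $\phi=1$. By \eqref{eq:caplower}, $C_s(K)>0$ for $s$ near $d$. For $s_n\uparrow d$ take $\rho_n=0$ and $\mu_n:=\tau(E)\mu^{s_n,K}$. Then
$$
\frac{\tau(E)^2}{c_{s_n}(K)}=J_n(\mu_n)\ge2\,\frac{1-\eta}{(1+\eta)^d}\,\tau(E)-\tau(E)-o(1).
$$
Let $n\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:outside}
Let $K\ne\emptyset$ be uniform for the constant function $1$, and let $t\in(0,1)$. Then, as $s\uparrow d$,
$$
(d-s)U_s^{\tau_K}(x)\le1-t+o(1)\qquad\text{uniformly for }x\notin K(t^{1/(d-s)}).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:uniform} with $\rho_n=0$,
\begin{equation}\label{eq:W1}
(d-s)W_1(y,s,h)=1-h^{d-s}+o(1)\qquad\text{uniformly for }y\in K,\ h\in[0,1].
\end{equation}
For $R\le1/2$ we have $(1-2^{-s})R^{-s}\tau(B(y,R))\le W_1(y,s,R)-W_1(y,s,2R)$, while for $R>1/2$ we have $R^{-s}\tau(B(y,R))\le2^d\tau(A)$. Hence \eqref{eq:W1} implies that $(d-s)R^{-s}\tau(B(y,R))\to0$ uniformly for $y\in K$ and $R>0$.

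Fix $\eta\in(0,1)$ and put $h:=t^{1/(d-s)}$. Given $x\notin K(h)$, let $y$ be a nearest point of $K$ and put $R:=|x-y|/\eta>h$. If $z\in K\cap B(y,R)$, then $|x-z|\ge\eta R$. If $z\notin B(y,R)$, then $|x-z|\ge(1-\eta)|y-z|=(1-\eta)\max\{|y-z|,h\}$. Therefore
$$
(d-s)U_s^{\tau_K}(x)\le(d-s)\frac{\tau(B(y,R))}{\eta^dR^s}+\frac{(d-s)W_1(y,s,h)}{(1-\eta)^d}=\frac{1-t}{(1-\eta)^d}+o(1).
$$
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:Char}}

\begin{proof}
The inequality for the lower limit is \eqref{eq:caplower}. By Lemma~\ref{lem:recovery} and Proposition~\ref{prop:liminf}, statement 4 holds if $A$ is capacity tight or covering tight. It remains to prove $4\Rightarrow3\Rightarrow2\Rightarrow1$.

{\em $4\Rightarrow3$.} Let $s_n\uparrow d$ and $\rho_n=0$. By \eqref{eq:caplower}, the numbers $J_n(\mu^{s_n,F})=1/c_{s_n}(F)$ have upper limit at most $1/\tau(F)$. Now apply Lemma~\ref{lem:minimizers}.

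{\em $3\Rightarrow2$.} Fix $\eta>0$. The measure $\tau$ has no atoms, since its order-two density is finite a.e. Hence there is an open ball $B$ with $0<\tau(B)\le\tau(\overline B)<\eta\tau(A)/(1+\eta)$. Put $A':=A\setminus B$. By Lemma~\ref{lem:good} there is a compact $K\subset A\cap B$ with $\tau(K)>0$ and $\limsup_{s\uparrow d}c_s(K)\le(1+\eta)\tau(K)$.

The set $K$ is both open and closed in $F:=A'\cup K$, so statement 3 gives $\mu^{s,F}(K)\to\tau(K)/\tau(F)$. By \eqref{eq:local},
$$
\limsup_{s\uparrow d}c_s(A')\le\limsup_{s\uparrow d}c_s(F)\le\limsup_{s\uparrow d}\frac{c_s(K)}{\mu^{s,F}(K)}\le(1+\eta)\tau(A).
$$
Statement 3 for $A$ itself gives $\liminf_{s\uparrow d}\mu^{s,A}(A')\ge1-\tau(\overline B)/\tau(A)\ge1/(1+\eta)$. Using \eqref{eq:local} once more,
$$
\limsup_{s\uparrow d}c_s(A)\le\limsup_{s\uparrow d}\frac{c_s(A')}{\mu^{s,A}(A')}\le(1+\eta)^2\tau(A).
$$
Since $\eta$ is arbitrary, this and \eqref{eq:caplower} give statement 2.

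{\em $2\Rightarrow1$.} Let $t\in(0,1)$, let $K\subset A$ be compact with $\tau(K)>0$, and put $F_s:=A\setminus K(t^{1/(d-s)})$. Let $\gamma_s:=c_s(F_s)\mu^{s,F_s}$, with $\gamma_s:=0$ if $c_s(F_s)=0$. Then
$$
\|\gamma_s\|=(d-s)I_s(\gamma_s)=c_s(F_s)\le c_s(A),
$$
and these numbers stay bounded as $s\uparrow d$. Let $K'\subset K$ be non-empty and uniform for $1$. We insert $\tau_{K'}+t\gamma_s$ in the first formula of \eqref{eq:cap}, and bound its energy by \eqref{eq:test} and Lemma~\ref{lem:outside}. This yields
\begin{align*}
c_s(A)&\ge2\tau(K')+2t\,c_s(F_s)-\tau(K')-2t(1-t)c_s(F_s)-t^2c_s(F_s)-o(1)\\
&=\tau(K')+t^2c_s(F_s)-o(1).
\end{align*}
By Lemma~\ref{lem:uniform}, $\tau(K')$ can be taken arbitrarily close to $\tau(K)$. Statement 2 therefore implies
$$
\limsup_{s\uparrow d}c_s(F_s)\le t^{-2}\tau(A\setminus K),
$$
so $A$ is capacity tight.
\end{proof}

\subsection{Proof of Theorem \ref{th:Geom}}

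\begin{proof}
In case (a), $D=\beta_d$ a.e. In case (b), $D\ge c$ a.e., and $D<\infty$ a.e.\ because the upper density of $\Hdr$ is finite a.e.\ \cite[Theorem 6.2]{Mattila}. In both cases $\tau$ is finite and has the same null sets as $\Hdr$, and it is $d$-normalized by Lemma~\ref{lem:diff}. In particular, $\Hd(A\setminus K)\to0$ as $\tau(A\setminus K)\to0$.

Let $K\subset A$ be compact and let $r\in(0,1)$. Choose a maximal subset $X$ of $A\setminus K(r)$ whose points are at mutual distances greater than $r/2$. Then $\Nc(A\setminus K(r),r)\le\#X$. The balls $B(x,r/4)$, $x\in X$, are pairwise disjoint and do not meet $K(r/4)$. In case (b) it follows that
$$
r^d\Nc(A\setminus K(r),r)\le4^dc^{-1}\Hd(A\setminus K).
$$
In case (a) it follows that $\beta_p(r/4)^p\,\#X\le\Lp(A(r/4))-\Lp(K(r/4))$. The set $K$ contains compact $d$-rectifiable subsets of measure arbitrarily close to $\Hd(K)$, so $\underline M^d(K)\ge\Hd(K)$. Hence
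$$
\limsup_{r\downarrow0}r^d\Nc(A\setminus K(r),r)\le\frac{4^d\beta_{p-d}}{\beta_p}\big(\overline M{}^d(A)-\underline M^d(K)\big)\le\frac{4^d\beta_{p-d}}{\beta_p}\Hd(A\setminus K).
$$
Thus $A$ is covering tight in both cases, and \eqref{eq:main} follows from Theorem~\ref{th:Char}.

Finally, a measure of finite $s$-energy vanishes on Borel sets of dimension less than $s$ \cite[ch.~8]{Mattila}. Adding a set of dimension less than $d$ to $A$ therefore changes neither $C_s$ nor $\mu^s$ when $s$ is near $d$, and it does not change $\Hdr$.
\end{proof}

\section{Sets on Which $\mu^s$ Does Not Converge to $\lambda^d$}\label{sec:Example}

In this section $1\le d<p$ are integers. The construction uses sets of very small measure whose capacity, for $s$ in a prescribed range, is not small compared with their size.

\begin{lemma}\label{lem:block}
There is an $\alpha=\alpha(d)>0$ with the following property. For all $a,\kappa\in(0,1)$ and $s^*\in(d/2,d)$, there is a finite union $E\subset B(0,a)$ of flat $d$-cubes with $0<\Hd(E)\le\kappa$ and $C_s(E)\ge\alpha a^d$ for all $s\in[d/2,s^*]$.
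\end{lemma}

\begin{proof}
We work in ${\mathbb R}^{d+1}\subset\Rp$. Define $\ell$ by $n^{d+1}\ell^d=\kappa$, and take $n$ so large that $\ell\sqrt d\le1/(2n)$. Let $E'\subset[0,1]^{d+1}$ be the union of the cubes $j/n+[0,\ell]^d\times\{0\}$ over $j\in\{0,\dots,n-1\}^{d+1}$, and let $\nu$ be normalized $\Hd$-measure on $E'$.

The cubes with indices $j\ne j'$ are at distance at least $|j-j'|_\infty/(2n)$. Let $V_s$ be the $s$-energy of Lebesgue measure on $[0,1]^d$. Separating the interactions within a cube from those between cubes gives
$$
I_s(\nu)\le\frac{\ell^{d-s}}\kappa V_s+\frac1{n^{d+1}}\sum_{j\in{\mathbb Z}^{d+1},\ 0<|j|_\infty<n}\Big(\frac{2n}{|j|_\infty}\Big)^d.
$$
The second term is bounded by a constant depending only on $d$. The first tends to $0$ as $n\to\infty$, uniformly for $s\in[d/2,s^*]$. For large $n$, the set $E:=(a/\sqrt{d+1})E'$ has the required properties, since dilation by $b<1$ multiplies $C_s$ by $b^s\ge b^d$.
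\end{proof}

\subsection{Proof of Theorem \ref{th:Example}}

\begin{proof}
Fix a metric for the weak-star topology on the probability measures on a ball containing $S(2)$. Since $Z$ is compact and connected, it contains a sequence whose consecutive distances tend to $0$ and whose set of cluster points is $Z$. Perturbing its terms, we obtain pairwise disjoint finite sets $X_k\subset S(1/k)$ whose normalized counting measures $\psi_k$ have the same two properties. Let $m_k:=\#X_k$, and let $D_k$ be the minimum of $1$ and the least distance between distinct points of $X_1\cup\dots\cup X_{k+1}$.

Choose $a_k\downarrow0$ so rapidly that, with $b_k:=m_k(2a_k)^{d/2}$,
$$
a_k\le\frac{D_k}4,\qquad b_k\le\frac{D_k^d}k,\qquad\sum_{j>k}b_j\le\frac{a_k^d}k.
$$
Fix $\kappa\in(0,1)$ and put $A_0:=S$. We define $s_k\uparrow d$ in $(d/2,d)$ and compact $d$-rectifiable sets $A_k$ inductively. By Theorem~\ref{th:Geom}, applied to the union of $A_{k-1}$ and a cube, $C_s(A_{k-1})\to0$ as $s\uparrow d$. Choose $s_k$ so that
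$$
C_s(A_{k-1})\le a_{k+1}^d/k\qquad\text{for all }s\in[s_k,d).
$$
Let $E_k$ be given by Lemma~\ref{lem:block} with $a=a_k$, $s^*=s_k$ and $\Hd(E_k)\le2^{-k}\kappa/m_k$, and put $A_k:=A_{k-1}\cup(X_k+E_k)$. The set $A:=\bigcup_kA_k$ is compact and $(\Hd,d)$-rectifiable, and the added cubes have total measure at most $\kappa$. Since $C_s(E)\le(\diam E)^s$, we have $m_jC_s(E_j)\le b_j$ for all $j$ and all $s\in[d/2,d)$.

Let $s\in[s_k,s_{k+1}]$. In what follows, $o(1)$ refers to $k\to\infty$ and is uniform in $s$. Call the sets $x+E_j$, with $j\in\{k,k+1\}$ and $x\in X_j$, the {\em blocks}. Since $C_s(A)\ge C_s(E_{k+1})\ge\alpha a_{k+1}^d$, inequality \eqref{eq:local} shows that the $\mu^{s,A}$-measure of the complement of the blocks is at most
$$
\frac{C_s(A_{k-1})+\sum_{j>k+1}b_j}{\alpha a_{k+1}^d}\le\frac2{\alpha k}.
$$
Let $T:=m_kC_s(E_k)+m_{k+1}C_s(E_{k+1})$, so that $0<T\le2D_k^d/k$. Give the block $x+E_j$ the weight $C_s(E_j)/T$. These weights sum to $1$. The blocks are at mutual distances at least $D_k/2$, so the weighted average of their equilibrium measures shows that
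$$
\frac1{C_s(A)}\le\frac1T+\Big(\frac2{D_k}\Big)^d=\frac{1+o(1)}T.
$$
By \eqref{eq:local}, the $\mu^{s,A}$-measure of each block is at most $1+o(1)$ times its weight. As the blocks carry mass $1-o(1)$, the absolute differences between their masses and their weights sum to $o(1)$. The block $x+E_j$ lies in $B(x,a_k)$. Hence $\mu^{s,A}$ is within $o(1)$ of a convex combination of $\psi_k$ and $\psi_{k+1}$, and so within $o(1)$ of $\psi_k$. The set of cluster points of $\mu^{s,A}$ is therefore $Z$.
\end{proof}

\section{The Discrete Problem as $s$ Approaches or Equals $d$}\label{sec:Discrete}

Let $N_n$ and $s_n$ be as in Theorem~\ref{th:Discrete}. We may assume that $s_n\ge d/2$ and $N_n\ge2$, so that $(s_n,\rho_n)$ is admissible for $\rho_n:=N_n^{-1/d}$. We abbreviate $N:=N_n$ and $\omega_n:=\omega_{N_n}^{s_n}$.

\begin{lemma}\label{lem:random}
If $\tau$ is a $d$-normalized measure on $A$, then $\limsup_nE_{s_n}(\omega_n)/(N^2L_n)\le1/\tau(A)$.
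\end{lemma}

\begin{proof}
Fix $\eta>0$ and put $r_n:=\rho_n^{1+\eta}$. The function $u\mapsto L(s,e^{-u})$ is concave and vanishes at $0$, so $L(s_n,r_n)\le(1+\eta)L_n$. Let $K$ be uniform for $1$ with $\tau(K)\ge\tau(A)/(1+\eta)$. Applying \eqref{eq:uniform} to the admissible sequences $(s_n,r_n)$ and $(d,r_n)$ gives, uniformly for $y\in K$,
$$
W_1(y,s_n,r_n)\le(1+\eta+o(1))L_n,\qquad\tau(B(y,r_n))\le r_n^dW_1(y,d,r_n)=O(N^{-1-\eta}\log N).
$$
Choose $\lceil(1+\eta)N\rceil$ independent random points $x_i$ with law $\tau_K/\tau(K)$, and put
$$
X:=\sum_{i\ne j}\max\{|x_i-x_j|,r_n\}^{-s_n},\qquad Y:=\#\{(i,j):i<j,\ |x_i-x_j|\le r_n\}.
$$
Their expectations satisfy ${\mathbb E}X\le((1+\eta)^4+o(1))N^2L_n/\tau(A)$ and ${\mathbb E}Y=o(N)$. By Markov's inequality, for large $n$ there is an outcome with $X\le(1+\eta){\mathbb E}X$ and $Y\le\eta N$. Delete one point from each pair counted by $Y$. At least $N$ points remain, and their mutual distances exceed $r_n$. Hence $E_{s_n}(\omega_n)\le X$, and the upper limit in the statement is at most $(1+\eta)^5/\tau(A)$.
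\end{proof}

\subsection{Proof of Theorem \ref{th:Discrete}}

\begin{proof}
Let $\mu_n:=\mu^{s_n,N_n}$. Separating the diagonal terms and using $\rho_n^{-s_n}\le N$, we get
\begin{equation}\label{eq:diag}
J_n(\mu_n)\le\frac{E_{s_n}(\omega_n)+N\rho_n^{-s_n}}{N^2L_n}\le\frac{E_{s_n}(\omega_n)}{N^2L_n}+\frac1{L_n}.
\end{equation}
By Lemma~\ref{lem:random}, $\limsup_nJ_n(\mu_n)\le1/\tau(A)$. Since $A$ is covering tight, Proposition~\ref{prop:liminf} and Lemma~\ref{lem:minimizers} show that $\mu_n\cws\tau/\tau(A)$ and $J_n(\mu_n)\to1/\tau(A)$. The limit of the energies now follows from \eqref{eq:diag} and Lemma~\ref{lem:random}.

If $A$ is $d$-rectifiable and $\Hd(A)>0$, then Theorem~\ref{th:Geom} shows that $A$ is covering tight with $\tau=\Hdr/(d\beta_d)$. For $s_n=d$ we have $L_n=(\log N)/d$, which gives \eqref{eq:HS}.
\end{proof}

\end{document}
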